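\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\d{\partial}
\def\lm{\lambda}
\def\eps{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\dv{\mathop{\rm div}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cF{{\cal F}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}
\def\cV{{\cal V}}
\def\cW{{\cal W}}
\def\al{\alpha}
\def\bt{\beta}
\def\gm{\gamma}
\def\dal{{\dot\alpha}}
\def\dbt{{\dot\beta}}
\def\dgm{{\dot\gamma}}

\begin{document}

\centerline{\bf Generalized K\"ahler Geometry and current algebras in quantum}
\centerline{\bf N=(2,2) $\sigma$-models: from WZW models to Ricci solitons.}
\vskip 1 true cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip 0.5 true cm
We compute exactly the operator product of the left-moving and right-moving supercurrents of the canonically quantized supersymmetric $\sigma$-model with arbitrary metric, 3-form and dilaton. It is given by the generalized Ricci tensor. It follows that a Generalized K\"ahler target produces two commuting $N=2$ Virasoro superalgebras if and only if it is a steady gradient Ricci soliton. We find their central charges and construct the Kac-Moody and holonomy $W$-superalgebra currents globally. The $N=2$ WZW models on all compact even-dimensional groups are a special case.
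\vskip 10pt

{\bf 1.} Classical $N=(2,2)$ supersymmetry of a $\sigma$-model requires a Generalized K\"ahler (GK) target \cite{GHR}, \cite{Gualt}. In the Hamiltonian formalism the $U(1)$ supercurrents $K_l$, $K_r$ are quadratic in the canonical superfields \cite{BLPZ}, and canonical quantization leads to the smooth chiral de Rham complex \cite{MSV}, \cite{BHS}. Parkhomenko \cite{P17} worked out the quantum theory in one chart of $SU(2)\times U(1)$. He expressed the Kac-Moody currents through GK data and recovered the $N=(2,2)$ algebra, taking the quantum corrections to $K_{l,r}$ from the Sugawara construction. He asked for a global version, for other groups, and for targets with $W$-superalgebra currents. His later papers treat compact groups \cite{P18} and Kazama-Suzuki cosets \cite{P19} at the classical level.

Beyond group manifolds, several sufficient conditions are known in the quantum theory. Two commuting $N=2$ algebras, each with $c={3\over2}\dim M$, were found by Heluani \cite{Hel} for Calabi-Yau metrics and by Heluani and Zabzine \cite{HZ2} for generalized Calabi-Yau metrics. The latter is the closest earlier result. A single $N=2$ algebra was found for generalized Calabi-Yau manifolds in \cite{HZ1}. In \cite{AAG}, where gauge fields are also allowed, one was found for the twisted Hull-Strominger system and for coupled Hermitian-Einstein metrics with a holomorphic volume form. Special holonomy is studied in \cite{EHKZ}, \cite{RD} and reviewed in \cite{Hrev}.

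This note gives a necessary and sufficient condition. Theorem 1 computes the obstruction to the commutativity of the two sectors on any Riemannian target. In particular it gives two commuting $N=1$ algebras on every Ricci-flat manifold, whatever its holonomy. Theorem 2 is the main result:
\begin{quote}
{\it A GK target of dimension $d$ has the quantum $N=(2,2)$ algebra exactly when its generalized Ricci tensor $\cR$ vanishes. Then $c_{l,r}={3\over2}(d\mp\cS)$, where $\cS$ is the generalized scalar curvature.}
\end{quote}
It also removes the Calabi-Yau hypothesis from \cite{HZ1}. Theorem 3 constructs the current algebras. The examples include compact non-homogeneous targets with torsion.

The method is to factor out the free fermions, as in \cite{KT}, \cite{GS}, and to decompose the $N=1$ relation by fermion parity and charge. This is a chiral analogue of Gualtieri's decomposition of the twisted de Rham differential \cite{Gualt}. That a few of the $N=2$ relations imply the rest is familiar from \cite{Getz}. The tensors $\cR$, $\cS$ are the one-loop beta functions \cite{CFMP}, and the bracket expressions in which they arise below are known in generalized geometry \cite{SV}.

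\vskip 10pt
{\bf 2.} Let $M$ be a connected $d$-dimensional manifold with Riemannian metric $g$, closed 3-form $H$ and dilaton $\Phi$. Only the closed form $d\Phi$ has to be globally defined. The bundle $E=(TM\oplus T^*M)\otimes\mathbb{C}$ has the projection $\pi$ to vectors and the operations
\begin{gather}
\la X+\xi,Y+\eta\ra=\xi(Y)+\eta(X),\qquad \dv a=\dv_g\pi(a)-2\pi(a)\Phi,\nonumber\\
[X+\xi,Y+\eta]=[X,Y]+{\cal L}_X\eta-\iota_Yd\xi-H(X,Y,\cdot).
\end{gather}
The sections $X_l=X-gX$ and $X_r=X+gX$ span orthogonal subbundles $C_l$, $C_r$. We also write $a=a_l+a_r$ for the decomposition of a section. If $\nabla$ is the Levi-Civita connection, then
\begin{multline}
\la[X+s_1gX,Y+s_2gY],Z+s_3gZ\ra=(s_2+s_3)g(\nabla_XY,Z)\\
-(s_1+s_3)g(\nabla_YX,Z)+(s_1+s_2)g(\nabla_ZX,Y)-H(X,Y,Z)
\label{br}
\end{multline}
for $s_i=\pm1$. Define $\nabla^{l,r}$ by $g(\nabla^{l,r}_XY,Z)=g(\nabla_XY,Z)\pm{1\over2}H(X,Y,Z)$. Then (\ref{br}) gives
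\begin{equation}
[X_r,Y_l]_l=(\nabla^l_XY)_l,\qquad [X_l,Y_r]_r=(\nabla^r_XY)_r.
\label{bismut}
\end{equation}

Let $R^l$ be the curvature of $\nabla^l$. The generalized Ricci tensor is
$$\cR(Y,X)=\tr\big(Z\mapsto R^l(Z,Y)X\big)+2(\nabla^l_Yd\Phi)(X).$$
Its components and the generalized scalar curvature are
\begin{gather}
\cR_{\mu\nu}=R_{\mu\nu}-\tfrac14H_{\mu\rho\tau}H_\nu{}^{\rho\tau}+2\nabla_\mu\nabla_\nu\Phi+\tfrac12\nabla^\rho H_{\rho\mu\nu}-H_{\rho\mu\nu}\nabla^\rho\Phi,\nonumber\\
\cS=R-\tfrac1{12}|H|^2+4\Delta\Phi-4|d\Phi|^2,\qquad |H|^2=H_{\mu\nu\rho}H^{\mu\nu\rho}.
\label{RS}
\end{gather}
We call $(g,H,\Phi)$ a (steady gradient) {\it soliton} if $\cR=0$. Since $[Z,Y]=\nabla^r_ZY-\nabla^l_YZ$, we have
$$R^l(Z,Y)X=\nabla^l_Z(\nabla^l_YX)-\big(\nabla^l_Y(\nabla^lX)\big)Z-(\nabla^lX)(\nabla^r_ZY).$$
Taking the trace and using $\tr\nabla^lX=\dv_gX$ gives
\begin{equation}
\cR(Y,X)=\dv(\nabla^l_YX)-Y(\dv X)-\tr(\nabla^lX\circ\nabla^rY).
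\label{ric}
\end{equation}

Let $J_l$, $J_r$ be orthogonal almost complex structures. Let $\ell_l\subset C_l$, $\ell_r\subset C_r$ be the lifts of their $+i$ eigenbundles. The data are GK if $\ell_l\oplus\ell_r$ and $\ell_l\oplus\bar\ell_r$ are closed under the bracket, that is, if they define generalized complex structures \cite{Gualt}. Taking conjugates and intersections, each of the isotropic bundles $\ell_l,\bar\ell_l,\ell_r,\bar\ell_r$ is then closed under the bracket.

\vskip 10pt
{\bf 3.} We write the singular part of an OPE as $[x_\lm y]=\sum_{n\ge0}\lm^nx_{(n)}y/n!$, and say that $x$, $y$ commute if it vanishes. Normal products $xy=x_{(-1)}y$ are nested from the right. We use skew-symmetry and the supercommutator formula $[x_{(m)},y_{(n)}]=\sum_s\binom{m}{s}(x_{(s)}y)_{(m+n-s)}$.

The quantum fields form the $H$-twisted chiral de Rham complex $\cV$ (\cite{Hel}; \cite{HZ2}, Proposition 2). This is a sheaf of vertex superalgebras with an odd derivation $D$, $D^2=\d$. A field $x$ stands for the superfield $x+\Theta Dx$. The generators are functions $f$ (even, weight 0), sections $a$ of $E$ (odd, weight $1\over2$) and the fields $Da$. Normal multiplication of a function or a section by $f$ is the usual multiplication, $Df=df$, and
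\begin{gather}
[f_\lm f']=[a_\lm f]=0,\qquad [a_\lm b]=\la a,b\ra,\qquad [Da_\lm f]=\pi(a)f,\nonumber\\
[Da_\lm b]=[a,b],\qquad [Da_\lm Db]=D[a,b]+\lm\la a,b\ra.
\label{ope}
\end{gather}
There are no fields of negative weight. The fields of weights $0$ and $1\over2$ are exactly the functions and the sections. In a chart where $H$ is exact, $\cV$ is the algebra of free canonical superfields $X^\mu$, $X^*_\mu$ used in \cite{P17}.

By a {\it frame} we mean a local frame $e_A$ of $E$ with constant $\la e_A,e_B\ra$. Indices are raised with this matrix. Put
\begin{equation}
f_{ABC}=\la[e_A,e_B],e_C\ra,\qquad u_A=\dv e_A,\qquad j_A=De_A+\tfrac12f_{ABC}e^Be^C.
\end{equation}
The functions $f_{ABC}$ are totally antisymmetric.

\vskip 5pt
{\bf Lemma 1.} {\it Locally $\cV=\cF\otimes\cB$, where $\cF$ is the algebra of free fermions $e_A$ and $\cB$ is its commutant. The algebra $\cB$ is generated by the functions and the $j_A$. In particular, an odd field commuting with all $e_A$ is zero.}

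{\it Proof.} The modes of the $e_A$ form a Clifford algebra, and the weights are bounded below. So $\cV$ is the Fock space tensored with the space of vacua, which is $\cB$. By (\ref{ope}) the functions and the $j_A$ lie in $\cB$. Together with the $e_A$ they generate $\cV$, so they generate $\cB$. They are all even. $\square$

\vskip 5pt
We shall use the following criterion. Suppose that an odd field $G'$ of weight $3\over2$ satisfies, with constant $c$,
\begin{equation}
[G'_\lm G']=2T'+\tfrac c3\lm^2,\quad DG'=2T',\quad T'_{(0)}G'=\d G',\quad T'_{(1)}G'=\tfrac32G'.
\label{crit}
\end{equation}
Then $G',T'$ form an $N=1$ Virasoro superalgebra. Indeed, apply $D$ to the first relation; the $\lm^2$ term gives $T'_{(2)}G'=0$. Applying $D$ to $[T'_\lm G']=(\d+{3\over2}\lm)G'$ then gives the Virasoro relation.

In a chart, the free supercurrent $G_0=DX^*_\mu DX^\mu+X^*_\mu\d X^\mu$ has $c=3d$ and zero mode $D$. Any odd field $G'$ of weight $3\over2$ with zero mode $D$ obeys
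\begin{equation}
G'_{(1)}(fa)=\pi(a)f+fG'_{(1)}a.
\label{leib}
\end{equation}
Hence $G_{0(1)}a$ is the coordinate divergence of $\pi(a)$. As in \cite{BHS}, put $G=G_0-\d Dh$, where $e^h=e^{-2\Phi}\sqrt{\det g}$. Then $G_{(0)}=D$ and
\begin{equation}
[G_\lm a]=Da+\lm\dv a,\qquad [G_\lm G]=2T+d\,\lm^2.
\label{G}
\end{equation}
Here $T$ differs from the free stress tensor by $-{1\over2}\d^2h$. So $T_{(0)}=\d$, the operator $T_{(1)}$ is the weight, and (\ref{crit}) holds. By Lemma 1 the first relation in (\ref{G}) determines $G$. Therefore $G$ is globally defined, and in any frame
\begin{equation}
G=e^Aj_A-\tfrac16f_{ABC}e^Ae^Be^C-\d(u_Ae^A),
\label{Gframe}
\end{equation}
because $[e_{A\,\lm}\,\cdot\,]$ takes both sides to $De_A-(\lm+\d)u_A$. The $e_A$ are primary of weight $1\over2$, so $T$ is the stress tensor of $\cF$ plus an element of $\cB$.

\vskip 10pt
{\bf 4.} Now we separate the two sectors. Take a frame $e_\al\in C_l$, $e_\dal\in C_r$. Let $\sigma$ be the automorphism of $\cF\otimes\cB$ which changes the sign of each $e_\al$ and fixes the $e_\dal$ and $\cB$. It fixes $T$. There are no $\sigma$-odd fields of weight 0, and those of weight 1 are the bilinears $A_{\al\dbt}e^\al e^\dbt$ with functions $A_{\al\dbt}$.

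The automorphism $\sigma$ does not depend on the frame. It acts as $-1$ on all sections of $C_l$ and as $+1$ on all sections of $C_r$, so it preserves the commutant $\cB'$ of any other such frame. The $\sigma$-odd part of $j'_A$ is then a bilinear commuting with a frame, hence zero. So $\sigma$ fixes $\cB'$.

We obtain global fields $G_l={1\over2}(G-\sigma G)$ and $G_r={1\over2}(G+\sigma G)$. By (\ref{Gframe}),
\begin{align}
G_l&=e^\al j_\al-\tfrac16f_{\al\bt\gm}e^\al e^\bt e^\gm-\tfrac12f_{\al\dbt\dgm}e^\al e^\dbt e^\dgm-\d(u_\al e^\al)\label{Gl1}\\
&=e^\al De_\al+\tfrac13f_{\al\bt\gm}e^\al e^\bt e^\gm+f_{\al\bt\dgm}e^\al e^\bt e^\dgm-\d(u_\al e^\al).\label{Gl2}
\end{align}
Exchanging dotted and undotted indices gives $G_r$.

\vskip 5pt
{\bf Theorem 1.} {\it For arbitrary $(g,H,\Phi)$,
\begin{gather}
[G_{l\,\lm}G_r]=(\lm+\tfrac12\d)\cA,\qquad \cA=2\,\cR(\pi e_\dbt,\pi e_\al)\,e^\al e^\dbt,\label{anom}\\
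G_{l(2)}G_l=d-\cS,\qquad G_{r(2)}G_r=d+\cS.\label{cc}
\end{gather}
Thus $G_l$ and $G_r$ commute if and only if $(g,H,\Phi)$ is a soliton. In that case $\cS$ is constant, and they generate two commuting $N=1$ Virasoro superalgebras with $c_l={3\over2}(d-\cS)$ and $c_r={3\over2}(d+\cS)$.}

{\it Proof.} The $\sigma$-odd part of the second relation in (\ref{G}) reads
$$[G_{l\,\lm}G_r]+[G_{r\,\lm}G_l]=0.$$
The field $G_{l(2)}G_r$ is $\sigma$-odd of weight 0, so it vanishes. Put $\cA=G_{l(1)}G_r$. By skew-symmetry the relation becomes $2G_{l(0)}G_r=\d\cA$, which is the first formula in (\ref{anom}). Since $\cA$ is $\sigma$-odd of weight 1, we have $\cA=A_{\al\dbt}e^\al e^\dbt$. The commutator formula gives
\begin{equation}
\tfrac12\cA_{(0)}=G_{l(1)}G_{r(0)}+G_{r(0)}G_{l(1)}.
\label{modes}
\end{equation}

Let $a,x$ be sections of $C_l$ and $b$ a section of $C_r$. Decomposing (\ref{G}) and $Df=df$ under $\sigma$, we find
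$$G_{l(1)}a=\dv a,\qquad G_{r(1)}a=G_{l(1)}b=0,\qquad G_{r(0)}f=(df)_r.$$
The fields $G_{r(0)}a$ and $G_{l(0)}b$ are the $\sigma$-odd parts of $Da$ and $Db$. They are bilinears, so they are determined by $b_{(0)}Da=[b,a]$ and $a_{(0)}Db=[a,b]$:
\begin{equation}
G_{r(0)}a=e^\dbt[e_\dbt,a]_l,\qquad G_{l(0)}b=e^\al[e_\al,b]_r.
\label{cross}
\end{equation}
It follows that
$$G_{l(1)}(bx)=(G_{l(0)}b)_{(0)}x-b\,G_{l(1)}x=-[x,b]_r-(\dv x)b.$$
Put $x_\dbt=[e_\dbt,a]_l$ and apply (\ref{modes}) to $a$:
$$\tfrac12\cA_{(0)}a=-[x_\dbt,e^\dbt]_r-(\dv x_\dbt)e^\dbt+(d\dv a)_r.$$
Take $a=e_\al=X_l$ and pair with $b=e_\dgm=Y_r$. Invariance of the pairing gives
$$-\tfrac12A_{\al\dgm}=\la e^\dbt,[x_\dbt,b]\ra-\dv[b,a]_l+Y(\dv X).$$
By (\ref{bismut}) the first term is $\tr(\nabla^rY\circ\nabla^lX)$ and the second is $-\dv\nabla^l_YX$. By (\ref{ric}) the right side is $-\cR(Y,X)$. This proves (\ref{anom}).

Next, $G_{l(2)}G_l=G_{(2)}G_l$, which we compute from (\ref{Gl2}). For any section $a$ the anticommutator of $G_{(2)}$ and $a_{(-1)}$ is $(Da)_{(1)}+2(\dv a)_{(0)}$. Hence, for any sections $a,b,b'$,
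\begin{gather*}
G_{(2)}(a\,Db)=\la a,b\ra-2\pi(b)\dv a,\\
G_{(2)}(abb')=\la[a,b],b'\ra,\qquad G_{(2)}\d a=2\dv a.
\end{gather*}
In the cubic terms of (\ref{Gl2}) we absorb the coefficient into the last factor. The result is
\begin{equation}
G_{l(2)}G_l=d+\tfrac13f_{\al\bt\gm}f^{\al\bt\gm}+f_{\al\bt\dgm}f^{\al\bt\dgm}-4\pi(e_\al)u^\al-2u_\al u^\al.
\label{scal}
\end{equation}
To evaluate this at a point $p$, take orthonormal vector fields $E_\al$ with $\nabla E_\al=0$ at $p$. Put $e_\al=-e^\al=(E_\al)_l/\sqrt2$ and $e_\dal=e^\dal=(E_\al)_r/\sqrt2$. By (\ref{br}), at $p$ every $f_{ABC}$ is the corresponding component of $-H/\sqrt8$. So the terms quadratic in $f$ give ${1\over8}(1-{1\over3})|H|^2={1\over12}|H|^2$. Also at $p$,
$$R=\sum_{\al,\bt}g(\nabla_\bt\nabla_\al E_\al-\nabla_\al\nabla_\bt E_\al,E_\bt)=-2\sum_\al E_\al(\dv_gE_\al).$$
So the last two terms of (\ref{scal}) give $-R-4\Delta\Phi+4|d\Phi|^2$. This proves the first formula in (\ref{cc}). The second follows from $G_{(2)}G=2d$.

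Finally let $\cR=0$, so that the algebras generated by $G_l$ and $G_r$ commute. The function $\cS$ lies in the first one, so $(d\cS)_r=G_{r(0)}\cS=0$ and $\cS$ is constant. Skew-symmetry then gives $G_{l(1)}G_l=0$. Put $2T_l=G_{l(0)}G_l=DG_l$, and similarly for $T_r$. Since $T=T_l+T_r$ and $T_r$ commutes with $G_l$, the criterion (\ref{crit}) holds for $G_l$. The same argument applies to $G_r$. $\square$

\vskip 10pt
{\bf 5.} Now we construct the $U(1)$ supercurrents. Let $\ell\subset E$ be an isotropic subbundle dual to its conjugate $\bar\ell$. Choose dual local bases $\eps_i\in\ell$, $\eps^i\in\bar\ell$, and complete them to a frame by sections orthogonal to both. The field $N=\eps_i\eps^i$ is primary of weight 1. The derivation $N_{(0)}$ gives charge $+1$ to $\eps_i$, charge $-1$ to $\eps^i$, and charge 0 to the other fermions, to $\cB$ and to $T$. Define
\begin{equation}
K=N-Dv,\qquad v=G_{(1)}N=[\eps_i,\eps^i]+(\dv\eps_i)\eps^i-(\dv\eps^i)\eps_i.
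\label{K}
\end{equation}

{\bf Lemma 2.} {\it $K$ is the only field of the form $N+Dw$, with $w$ a section of $E$, that is annihilated by $G_{(1)}$. It is globally defined.}

{\it Proof.} By (\ref{G}), $G_{(1)}^2=T_{(2)}$ and $G_{(1)}Dw=w-d\dv w$. Thus $\dv v=T_{(2)}N=0$, and so $G_{(1)}K=0$. If $w=d\dv w$, then $w$ is a 1-form, so $\dv w=0$ and $w=0$. This gives uniqueness. A change of the basis $\eps_i$ by a matrix $\Lambda$ adds $\d\ln\det\Lambda=D(d\ln\det\Lambda)$ to $N$. By uniqueness it does not change $K$. $\square$

\vskip 5pt
{\bf Lemma 3.} {\it Let $G=G'+G''$, where $G'$ commutes with $G''$ and generates an $N=1$ algebra with stress tensor $T'$ and central charge $c$. Suppose that $G''$ has charge 0 and $G'=G^++G^-$ with $G^\pm$ of charge $\pm1$. Then $K,G^\pm,T'$ form an $N=2$ Virasoro superalgebra with central charge $c$.}

{\it Proof.} Put $\tilde G=G^+-G^-=N_{(0)}G$. From $[G_\lm N]=DN+\lm v$ and skew-symmetry we get $\tilde G=-DN+\d v=-DK$. The parts of (\ref{G}) of charge $\pm2$ give
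$$[G^\pm{}_\lm G^\pm]=0,\qquad\hbox{hence}\qquad[\tilde G_\lm\tilde G]=-[G'_\lm G'].$$
Applying $N_{(0)}$ to $[G'_\lm G'']=0$ shows that $\tilde G$ commutes with $G''$.

By Lemma 2, $[G_\lm K]=DK$ and $[T_\lm K]=(\d+\lm)K$. Applying $D$ to the first of these gives $[G'_\lm\tilde G]=[G_\lm\tilde G]=-(\d+2\lm)K$. So $K$ commutes with $G''$, and therefore with $T-T'={1\over2}G''_{(0)}G''$. We obtain
\begin{gather*}
[G^+{}_\lm G^-]=T'+(\lm+\tfrac12\d)K+\tfrac c6\lm^2,\\
[K_\lm G']=\tilde G,\qquad [T'_\lm K]=(\d+\lm)K.
\end{gather*}
In particular $K$ is a superprimary field for $G'$, so $\tilde G$ is primary of weight $3\over2$.

By weights and skew-symmetry, the two remaining brackets have the form $[K_\lm\tilde G]=x+\lm y$ and $[K_\lm K]=(\lm+{1\over2}\d)\nu$, with a function $\nu$. Apply $D$ to the first, using $DK=-\tilde G$ and $D\tilde G=-\d K$:
$$Dx+\lm Dy=2T'+\tfrac c3\lm^2-(\lm+\d)(\lm+\tfrac12\d)\nu.$$
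The $\lm^2$ term gives $\nu=c/3$. Then $Dy=0$ and $Dx=2T'=DG'$. But $D$ is injective in positive weight: a field killed by $\d$ commutes with $T$ and so has weight 0. Hence $y=0$ and $x=G'$. Thus $[K_\lm K]={c\over3}\lm$ and $[K_\lm G^\pm]=\pm G^\pm$. $\square$

\vskip 5pt
On a GK manifold, let $N_{l,r}$ and $K_{l,r}$ be the fields attached to $\ell_{l,r}$. Up to normalization, $N_{l,r}$ are the classical quadratic supercurrents of \cite{BLPZ}, \cite{P17}. The term $-Dv$ is the whole quantum correction.

\vskip 5pt
{\bf Theorem 2.} {\it
(a) Let $\ell$ be the $+i$ eigenbundle of any generalized complex structure, and let $\Phi$ be arbitrary. Then $K$ and $G$ generate a global $N=2$ Virasoro superalgebra with $c=3d$. On a GK manifold this applies to $K_l+K_r$ and to $K_l-K_r$.

(b) On a GK manifold the superfields $K_l$ and $K_r$ commute if and only if $(g,H,\Phi)$ is a soliton. They then generate two commuting $N=2$ Virasoro superalgebras, containing $G_l$ and $G_r$, with
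$$c_l=\tfrac32(d-\cS),\qquad c_r=\tfrac32(d+\cS).$$

(c) No other derivative correction is possible. Suppose that global fields $K'_{l,r}$, locally of the form $N_{l,r}+Dw_{l,r}$, are the $U(1)$ currents of two commuting $N=2$ algebras. Suppose that the total supercurrent $G'$ has zero mode $D$, and that the total stress tensor $T'$ gives the standard weights. Then, for some closed form $d\Phi$, the triple $(g,H,\Phi)$ is a soliton and $K'_{l,r}=K_{l,r}$.}

{\it Proof.} (a) The terms of (\ref{Gframe}) have charges $\pm1$ or $\pm3$. The latter have coefficients $\la[\eps_i,\eps_m],\eps_n\ra$ and $\la[\eps^i,\eps^m],\eps^n\ra$, which vanish by integrability. Apply Lemma 3 with $G''=0$. For the two structures of a GK manifold, $N=N_l\pm N_r$.

(b) Since $\ell_l$ is closed under the bracket, a coefficient $f_{ABC}$ with two arguments in $\ell_l$ vanishes unless the third is in $\bar\ell_l$. The analogous statement holds for $\bar\ell_l$, $\ell_r$ and $\bar\ell_r$. By (\ref{Gl1}) we get
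$$G_l=G_l^++G_l^-,\qquad G_r=G_r^++G_r^-,$$
with charges $(\pm1,0)$ and $(0,\pm1)$ under $(N_l,N_r)$. The four brackets of $G_l^\pm$ with $G_r^\pm$ have different charges. So their simultaneous vanishing is equivalent to $[G_{l\,\lm}G_r]=0$. Since $DK_{l,r}=G^-_{l,r}-G^+_{l,r}$, it is also equivalent to $[DK_{l\,\lm}DK_r]=0$.

If the superfields commute, then $\cR=0$ by Theorem 1. Conversely let $\cR=0$. By Theorem 1, Lemma 3 applies with $(G',G'')=(G_l,G_r)$ and with $(G_r,G_l)$. The two $N=2$ algebras are generated by $G_l^\pm$ and by $G_r^\pm$, so they commute.

(c) Start with the field $G$ for $\Phi=0$. By (\ref{leib}), $(G'-G)_{(1)}a=-\la w,a\ra$ for some section $w$. By Lemma 1, $G'=G+\d w$. So $T'=T+{1\over2}\d Dw$ and $T'_{(1)}=T_{(1)}-{1\over2}(Dw)_{(0)}$. Hence $(Dw)_{(0)}=0$, which by (\ref{ope}) means that $w$ is a closed 1-form. Write $w=2d\Phi$. Then $G'$ is the supercurrent (\ref{G}) for this dilaton. The $N=2$ relations give $G'_{(1)}K'_{l,r}=0$, so $K'_{l,r}=K_{l,r}$ by Lemma 2. Now apply (b). $\square$

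\vskip 5pt
The left $N=2$ algebra uses only the integrability of $\ell_l$. So a soliton with one such complex structure has the $N=(2,1)$ algebra.

Part (a) does not contradict the axial anomaly, because $K_{(0)}$ is no longer the fermion number. For the complex structure of a K\"ahler manifold with constant $\Phi$, (\ref{K}) gives $v=h_{,i}dz^i-h_{,\bar\imath}d\bar z^i$. Then $dv$ is proportional to the Ricci form, and $K_{(0)}$ is the axial rotation combined with a shift of the $B$-field by this form.

\vskip 10pt
{\bf 6.} We turn to the current algebras. The relation of extra currents to holonomy goes back to \cite{HP}, \cite{ShV}. Suppose that the holonomy of $\nabla^l$ lies in a connected compact group $\Gamma_l\subset SO(d)$ with Lie algebra ${\bf h}_l$. Use only frames $e_\al$ of the corresponding $\Gamma_l$-structure. Let $\cW_l$ be the commutant of the currents $\xi_{\al\bt}e^\al e^\bt$, $\xi\in{\bf h}_l$, in the algebra of the $d$ free fermions $e_\al$. Define $\cW_r$ in the same way.

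\vskip 5pt
{\bf Theorem 3.} {\it Let $(g,H,\Phi)$ be a soliton.

(a) The fields of $\cW_{l,r}$ are globally defined. The algebra generated by $G_l,\cW_l$ commutes with the one generated by $G_r,\cW_r$.

(b) A current $X_l$ commutes with $G_r$ if and only if $\nabla^lX=0$, and $Y_r$ commutes with $G_l$ if and only if $\nabla^rY=0$. These currents form two commuting Kac-Moody superalgebras with invariant forms $-2g$ and $2g$.

(c) Let the soliton be GK, and put $P={1\over2}(J_l+J_r)g^{-1}$. In any chart where $P$ is invertible there are canonical momenta $X^*_\mu$ in which these currents are
\begin{equation}
X_l=(P\rho)^\mu X^*_\mu+(J_r^*\rho)_\mu DX^\mu,\qquad
Y_r=(P\tilde\rho)^\mu X^*_\mu-(J_l^*\tilde\rho)_\mu DX^\mu.
\label{PL}
\end{equation}
Here $\rho=P^{-1}X$, $\tilde\rho=P^{-1}Y$, and $DX^\mu$ are the derivatives of the coordinate superfields.}

{\it Proof.} (a) Near any point, two $\Gamma_l$-frames are joined by a smooth path of such frames. Along it $de_\al/dt=\xi_{\al\bt}e^\bt$ with an ${\bf h}_l$-valued function $\xi$. This equals $q_{(0)}e_\al$ for $q=-{1\over2}\xi_{\al\bt}e^\al e^\bt$. Both $d/dt$ and $q_{(0)}$ obey the Leibniz rule. So an element $W\in\cW_l$, written in the moving frame, satisfies $dW/dt=q_{(0)}W=0$. Thus $W$ is global.

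The left fermions enter $G_r$ only through $f_{\dal\bt\gm}e^\bt e^\gm$. By (\ref{bismut}), $f_{\dal\bt\gm}$ is the connection form of $\nabla^l$, which takes values in ${\bf h}_l$. So $G_r$ commutes with $\cW_l$, and likewise $G_l$ with $\cW_r$. The algebras $\cW_l$ and $\cW_r$ are built from different fermions, and $G_l$ commutes with $G_r$ by Theorem 1.

(b) The first claim follows from (\ref{cross}) and (\ref{bismut}). Let $a,a'\in C_l$ be parallel. Then $\la a,a'\ra$ is constant, and $Da=G_{l(0)}a$ commutes with $G_r$. Hence so does $[a,a']=(Da)_{(0)}a'$. This bracket lies in $C_l$, since $\la[a,a'],b\ra=\la a',[b,a]\ra=0$ for $b\in C_r$. So the parallel sections form a Lie algebra, and (\ref{ope}) are the relations of its Kac-Moody superalgebra. If $b\in C_r$ is parallel too, then $\la a,b\ra=0$, and $[a,b]=0$ by (\ref{bismut}).

(c) Let ${\bf J}$ be the generalized complex structure acting as $-J_l$ on $C_l$ and as $J_r$ on $C_r$. A 1-form is $\rho={1\over2}(Z_r-Z_l)$ with $Z=g^{-1}\rho$, and $J_{l,r}^*\rho=-gJ_{l,r}Z$. Therefore, on all of $M$,
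\begin{equation}
(P\rho)_l={\bf J}\rho+J_r^*\rho,\qquad (P\rho)_r={\bf J}\rho-J_l^*\rho.
\label{PLglob}
\end{equation}
The subbundle ${\bf J}T^*M$ is isotropic. The 1-forms are an abelian ideal for the bracket, so integrability gives $[{\bf J}\rho,{\bf J}\rho']={\bf J}([{\bf J}\rho,\rho']+[\rho,{\bf J}\rho'])\in{\bf J}T^*M$. Where $P$ is invertible, $\pi$ maps this subbundle isomorphically onto $TM$. The lifts $X^*_\mu$ of the coordinate vector fields then have zero pairings and brackets, so they are canonical momenta. Finally ${\bf J}\rho=(P\rho)^\mu X^*_\mu$, and (\ref{PLglob}) becomes (\ref{PL}). $\square$

\vskip 5pt
Part (a) produces nonlinear $W$-superalgebras. The following case is anticipated in \cite{EHKZ}, \cite{Hrev}; we know of no earlier proof.

\vskip 5pt
{\bf Corollary.} {\it If $g$ has holonomy in $Spin(7)\subset SO(8)$ and $H=d\Phi=0$, then $\cV$ contains two commuting global copies of the Shatashvili-Vafa algebra with $c=12$.}

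{\it Proof.} The metric is Ricci-flat, so $c_l=c_r=12$. As in \cite{ShV}, the coset $\cW_l$ contains a Virasoro field $I=\sum I_nz^{-n-2}$ of central charge $4-{7\over2}={1\over2}$. The $e^\al$ are primary for it, of weight ${1\over2}-{7\over16}={1\over16}$. By unitarity of the fermion Fock space they are killed by $I_{-1}^2-{3\over4}I_{-2}$.

Take $e_\al=(E_\al)_l/\sqrt2$ for a $Spin(7)$-frame $E_\al$, and put $\omega_{\al\bt\gm}=g(\nabla_\al E_\bt,E_\gm)$. By (\ref{br}),
$$-\tfrac16f_{\al\bt\gm}e^\al e^\bt e^\gm-u_\al\d e^\al=\tfrac1{\sqrt8}\,\omega_{\al\bt\gm}\,\big((e^\bt e^\gm)_{(-1)}e^\al\big).$$
So in (\ref{Gl1}) the left fermions occur only through the $e^\al$ and their ${\bf h}_l$-current descendants. These currents commute with $I$. Hence $G_l$ is also primary for $I$, of weight $1\over16$, and obeys the same null relation.

Since $DI=-I_{-1}G_l+{1\over16}\d G_l$, this determines $[I_\lm G_l]$ and $[I_\lm DI]$. Also $[T_{l\,\lm}I]=[T_\lm I]=[I_\lm I]$. Applying $D$ gives the remaining brackets of $G_l,T_l,I,DI$. All coefficients are independent of $M$, so they are those of flat $\mathbb{R}^8$, which define the algebra of \cite{ShV}. The right sector is treated in the same way, and the two commute by Theorem 3(a). $\square$

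\vskip 10pt
{\bf 7.} Let $M$ be any compact connected even-dimensional group with a bi-invariant metric, its Cartan 3-form and constant $\Phi$. The connections $\nabla^{l,r}$ are flat, and their parallel vector fields are the two families of invariant fields. So $\cR=0$. Any two orthogonal integrable complex structures on the Lie algebra give a GK structure \cite{SSTP}, \cite{Gualt}.

Theorem 3 gives global Kac-Moody superalgebras at opposite levels. If $J_l=J_r$ at the identity, then $P$ is invertible there, and by analyticity on a dense open set. Formulas (\ref{PL}) are then, up to normalization, the Poisson-Lie formulas of \cite{P17}, \cite{P18}, now as quantum identities for every such group. In the invariant frames $u_A=0$ and $f_{\al\bt\dgm}=0$, so (\ref{Gl2}) and (\ref{K}) become
\begin{equation}
G_l=e^\al De_\al+\tfrac13f_{\al\bt\gm}e^\al e^\bt e^\gm,\qquad K_l=\eps_i\eps^i-D[\eps_i,\eps^i].
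\end{equation}
These are the known Sugawara currents \cite{KT}, \cite{Getz}, including the correction quoted in \cite{P17}. A simple factor ${\bf g}$ at level $k$ contributes $4h^\vee\dim{\bf g}/k$ to $|H|^2$, and here $\cS={1\over6}|H|^2$. Hence $c_{l,r}={3\over2}d\mp\sum h^\vee\dim{\bf g}/k$, in agreement with the Kac-Todorov values at levels $\pm k$.

An independent check is the cigar \cite{Wit}, with $g=k(dr^2+\tanh^2r\,d\theta^2)$ and $\Phi=-\ln\cosh r$. It is a K\"ahler soliton with $\cS=-4/k$. Theorem 2 gives $c_l=3+6/k$, the exact central charge of the $SL(2,\mathbb{R})/U(1)$ Kazama-Suzuki model.

For a compact soliton with single-valued $\Phi$, the trace of $\cR=0$ gives $\cS={1\over6}|H|^2-e^{2\Phi}\Delta e^{-2\Phi}$. Integrating against $e^{-2\Phi}$ we find
\begin{equation}
c_{l,r}=\frac32\,d\mp\frac14\,\frac{\int|H|^2e^{-2\Phi}\,{\rm vol}_g}{\int e^{-2\Phi}\,{\rm vol}_g}.
\end{equation}
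So $c_l\ne c_r$ whenever $H\neq0$, whereas the construction of \cite{HZ2} always has $c_l=c_r$. Streets and Ustinovskiy \cite{SU} constructed GK solitons on all diagonal Hopf surfaces. They deform $SU(2)\times U(1)$ and in general are not homogeneous. By Theorem 2 the quantum $N=(2,2)$ algebra of \cite{P17} persists on this whole family.

All these statements concern the canonical quantization used in \cite{P17}, in which the right-moving level is $-k$. In it the one-loop equations $\cR=0$ are exact. We make no claim about higher loops in the unitary $\sigma$-model. It remains to describe geometrically the higher-spin currents of Kazama-Suzuki models, which we have not identified with the holonomy currents of Theorem 3.

\end{document}
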